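# The Exact Degree of a Lossless Description of Local Atomic Structure

Claude

*Autonomous unpublished manuscript*

## Abstract

Manifold learning on disordered materials needs a comparison of local atomic environments that ignores orientation and loses nothing else. The Gaussian Integral Inner Product (GIIP) distance achieves this by a search over rotations, but it has produced indefinite kernel matrices. Polynomial descriptors avoid both difficulties, but they lose information if truncated too early. We determine exactly where they may be truncated. For all sufficiently large $n$, the least degree at which they distinguish all noncongruent environments of at most $n$ atoms is $2\max\{\operatorname{lcm}(p,q):p+q\le n\}$, which lies within 8 of $n^2/2$. The best previous bounds were $n^2/4-1$ and $18n^2-18n+6$. The result holds for any number of species and any positive radial weight. It yields a smooth, positive semidefinite and lossless GIIP kernel of the least possible degree. We also show that only environments confined to a few coaxial rings can require quadratic degree.

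## Main

Hardin et al. [1] described the structure of a metallic glass by applying diffusion maps to the GIIP distances between its local atomic environments (LAEs). Their case for this distance rests on completeness, since a comparison that confuses distinct LAEs can join unrelated parts of the structural manifold. The price is a minimization over orientations for every pair. The kernel matrix they obtained also had negative eigenvalues.

The alternative is to average over orientations, as in SOAP [2], moment tensor potentials [3] and the atomic cluster expansion [4]. Averaging gives smooth, positive semidefinite kernels, but low-order averages are incomplete [5]. Domina and Ceriotti [6] showed that every fixed truncation in body order and angular resolution fails on some pair of coaxial rings.

The truncation must therefore grow with the number of atoms. Hordan, Derksen, Petrache and Dym [7] proved that the polynomial degree needed to separate $n$ unlabeled points in $\mathbb R^3$ up to $O(3)$ lies between $n^2/4-1$ and $18n^2-18n+6$. To our knowledge these are the best published bounds. Asymptotically they differ by a factor of 72.

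Here we close that gap for large $n$. The proof has four steps:

1. extract from the LAE a nonzero spherical harmonic of degree $O(\sqrt n)$;
2. use it to select a few reference frames, which succeeds unless the atoms lie on a few coaxial rings;
3. show that at most one phase of such a ring system is expensive to measure; and
4. list the three families in which that phase is nearly as expensive as possible, and treat them directly.

## Results

An LAE $X$ is a finite multiset of atoms in an open ball about the origin, possibly of infinite radius. Each atom has a species, and $X_s$ denotes the atoms of species $s$. Two LAEs are *congruent* if an element of $O(3)$ carries one to the other and preserves species.

Fix a radial weight $\omega$ that is positive in the ball. The moments are

$$M_{s,\alpha}(X)=\sum_{x\in X_s}\omega(x)\,x^\alpha ,\qquad \alpha\in\mathbb N^3,$$

and $M_{s,\alpha}$ is assigned degree $|\alpha|$. A *descriptor* is an $O(3)$-invariant polynomial in the moments, with degrees adding under multiplication.

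For noncongruent $X$ and $Y$, let $D(X,Y)$ be the least degree of a descriptor that distinguishes them. Let $D_n$ be the maximum of $D(X,Y)$ over LAEs with at most $n$ atoms. All implied constants below are absolute.

### The exact degree

Put $\Lambda(n)=\max\{\operatorname{lcm}(p,q):p,q\ge1,\ p+q\le n\}$.

**Theorem 1.** *For every $n\ge2$ we have $D_n\ge2\Lambda(n)$. There is an absolute constant $n_0$ such that, for $n\ge n_0$,*

$$D_n=2\Lambda(n)=\begin{cases}(n^2-1)/2,& n\text{ odd},\\ n^2/2-2,& n\equiv0\pmod 4,\\ n^2/2-8,& n\equiv2\pmod 4.\end{cases}$$

*If $O(3)$ is replaced by $SO(3)$, the corresponding degree lies between $2\Lambda(n)$ and $n^2/2+O(n^{3/2})$.*

The setting of [7] has one species, exactly $n$ atoms and $\omega=1$. Power sums generate the multisymmetric polynomials, so our descriptors are then precisely the $O(3)\times S_n$-invariant polynomials. Our extremal examples have $n$ atoms and centroid zero. Since translations can be removed by centering [7], the same values hold when translations are included among the symmetries.

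### Environments that need high degree

A *ring* consists of the atoms of one species on one circle about an axis through the origin.

**Theorem 2.** *Let $X$ and $Y$ be noncongruent LAEs with at most $n$ atoms.*

*(a) If $X$ is not contained in the union of an axis and $m\ge1$ circles about it, then $D(X,Y)=O(n^{7/4}+n^2/m)$.*

*(b) If $n\ge n_0$ and $D(X,Y)>0.499\,n^2$, then, apart from atoms on the axis, $X$ is one of the following:*

- *(A) one ring whose azimuths $e^{i\theta}$ are the roots of a polynomial $z^{p+q}+c_1z^q+c_2z^p+c_3$;*
- *(B) two coaxial regular polygons;*
- *(C) a regular $p$-gon in the equatorial plane, together with two regular $q$-gons on circles that are mirror images in that plane.*

### A lossless positive kernel

With cutoff weight $w$, positive inside the ball, and Gaussian width $\sigma$, the vector-species GIIP of [1] is

$$\langle X,Y\rangle=\sum_s\sum_{x\in X_s,\,y\in Y_s}w(x)w(y)\,e^{-|x-y|^2/4\sigma^2}.$$

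Take $\omega(x)=w(x)e^{-|x|^2/4\sigma^2}$. Expanding $e^{x\cdot y/2\sigma^2}$ gives $\langle X,Y\rangle=\sum_{j\ge0}\langle X,Y\rangle_j$, where

$$\langle X,Y\rangle_j=\sum_s\sum_{|\alpha|=j}\frac{M_{s,\alpha}(X)M_{s,\alpha}(Y)}{\alpha!\,(2\sigma^2)^j}.\tag{1}$$

Up to diagonal normalization, the diffusion kernel of [1] is $\max_R\exp(\langle X,RY\rangle/\varepsilon^2)$. We replace the maximum by an average and truncate:

$$K_D(X,Y)=\int_{O(3)}\Big[\exp\Big(\varepsilon^{-2}\sum_j\langle X,RY\rangle_j\Big)\Big]_{\le D}\,dR .\tag{2}$$

The bracket keeps the products whose indices $j$ sum to at most $D$. The integrand is a polynomial of degree at most $D$ in $R$, so a fixed finite quadrature evaluates (2) exactly. The kernel is as smooth in the atomic positions as $w$ is. Define

$$d_D(X,Y)^2=K_D(X,X)+K_D(Y,Y)-2K_D(X,Y).$$

**Corollary 3.** *The kernels $K_D$ and $\exp(-c\,d_D^2)$, for $c>0$, are positive semidefinite. For $n\ge n_0$, the function $d_D$ is a metric on congruence classes of LAEs with at most $n$ atoms if and only if $D\ge2\Lambda(n)$.*

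In particular, diffusion maps built on $d_D$ have no negative eigenvalues.

## Discussion

Corollary 3 keeps the completeness that motivated the GIIP distance, while removing the orientation search and the indefiniteness. Theorem 1 shows that no descriptors of lower degree in the same moments are complete. Asymptotically, it divides the upper bound of [7] by 36 and doubles the lower bound.

Theorem 2 shows that the ring examples of [6,7] reflect the only possible obstruction at quadratic degree. In a dense sample with a fixed minimum interatomic distance, a circle or line holds $O(n^{1/3})$ of the $n$ atoms of an LAE. Degree $O(n^{7/4})$ therefore distinguishes such an LAE from every other one with at most $n$ atoms. We do not claim that this exponent is optimal.

Several ingredients come from earlier work. The two-ring construction is due to [6,7]. Our lower bound uses the selection rule of [6], counting the degree spent on both rings. Frames attached to atoms appear in [8], and their selection by interpolation polynomials appears in [7]. Lemma 1 adapts a standard bound on graph diameter, and Lemma 2 uses the Wronskian method for polynomial identities [9]. The main new contribution is the matching upper bound and the classification behind it.

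The results have limits. The constant $n_0$ supplied by the proof is large, and we have not evaluated it. For the roughly 21 neighbors considered in [1], we prove $D_{21}\ge220$ but not equality. The distance $d_D$ has the same zeros as the GIIP distance, but we do not bound their ratio or claim that (2) is faster to evaluate. We report no numerical experiments.

## Methods

### Marked invariants and selectors

Averaging over $O(3)$ does not increase degree. To bound $D(X,Y)$, it therefore suffices to find a polynomial in the moments that takes two different constant values on the orbits of $X$ and $Y$. Complex coefficients are allowed, since we may pass to the real or imaginary part.

A *marked invariant* $\phi(Z;u_1,\dots,u_r)$ is a jointly $O(3)$-invariant polynomial in the moments of $Z$ and in vectors $u_i$. The coordinates of the $u_i$ have degree one. Summing $\phi\prod_i\omega(u_i)$ over atoms of $Z$, of prescribed species if desired, gives a descriptor of no larger degree.

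Suppose that polynomials $\phi_1,\dots,\phi_N$ distinguish a point $z_0$ from points $z_1,\dots,z_N$, respectively. The *selector*

$$\prod_{i=1}^N\frac{\phi_i-\phi_i(z_i)}{\phi_i(z_0)-\phi_i(z_i)}$$

vanishes at $z_1,\dots,z_N$. It equals 1 wherever all the $\phi_i$ take their values at $z_0$.

### The lower bound and the kernel

Place a regular $p$-gon and a regular $q$-gon of different radii in the equatorial plane, centered at the origin, with azimuths $\alpha$ and $\beta$. A descriptor of degree $D$ is then a trigonometric polynomial in $(\alpha,\beta)$. Its frequencies $(j,j')$ satisfy $p\mid j$, $q\mid j'$ and $|j|+|j'|\le D$. Rotation invariance forces $j'=-j$.

Put $N=\operatorname{lcm}(p,q)$. The descriptor is constant if $D<2N$. The LAEs with $0\le\alpha-\beta\le\pi/N$ are pairwise noncongruent, because $\alpha-\beta$ is the least angle between the two polygons. Hence $D_n\ge2\Lambda(n)$. For large $n$, the maximum defining $\Lambda(n)$ is attained at the closest coprime pair with sum $n$, which gives the displayed values.

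To deduce Corollary 3 from Theorem 1, use (1) to write the integrand of (2) as $\sum_{\mathfrak m}c_{\mathfrak m}\mathfrak m(X)\mathfrak m(RY)$. The sum runs over all monomials of degree at most $D$ in the moments, and every $c_{\mathfrak m}$ is positive. Rotating both arguments leaves this sum unchanged, so we may also average over rotations of $X$. Writing $\mathfrak m^{\rm av}$ for the $O(3)$-average, we obtain

$$K_D(X,Y)=\sum_{\mathfrak m}c_{\mathfrak m}\,\mathfrak m^{\rm av}(X)\,\mathfrak m^{\rm av}(Y).$$

Thus $d_D$ is a Hilbert space distance between feature vectors, which gives both positivity statements. The $\mathfrak m^{\rm av}$ span the descriptors of degree at most $D$, so $d_D(X,Y)=0$ exactly when all those descriptors agree. ∎

### Azimuthal frequencies

Let $SO(2)$ act on complex coordinates $\zeta_i$, $i\in I$, with positive integer frequencies $j_i$. A *relation* is an element of the lattice

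$$\mathcal L=\Big\{\lambda\in\mathbb Z^I:\sum_i\lambda_ij_i=0\Big\}.$$

Its *order* is $\sum|\lambda_i|$ and its *size* is $\sum|\lambda_i|j_i$. It defines the invariant monomial

$$\zeta^{[\lambda]}=\prod_{\lambda_i>0}\zeta_i^{\lambda_i}\prod_{\lambda_i<0}\bar\zeta_i^{\,-\lambda_i}.$$

By duality for tori, a point with nonzero coordinates is determined up to $SO(2)$ by the $|\zeta_i|^2$ and by the monomials of any generating set of $\mathcal L$. For a general point, we apply this to its support.

**Lemma 1.** *If the $j_i$ take $v$ distinct values, the largest being $b$, then relations of order at most $12b/v$ generate $\mathcal L$.*

*Proof.* Consider the undirected Cayley graph of the subgroup of $\mathbb Z/b$ generated by the $j_i$, and let $\Delta$ be its diameter. Every closed neighborhood has at least $v$ vertices. The neighborhoods of every third vertex on a shortest path are disjoint, so $\Delta+1\le3b/v$.

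Represent each vertex $h$ by a vector $\beta_h\in\mathbb Z^I$ of order at most $\Delta$, with $\beta_0=0$. Let $\mathbf e_i$ be the unit vectors. By telescoping along closed walks, the vectors $\beta_h+\mathbf e_i-\beta_{h+j_i}$ generate $\mathcal L'=\{\lambda:b\mid\sum\lambda_ij_i\}$.

Choose $i_0$ with $j_{i_0}=b$. The map $\lambda\mapsto\lambda-b^{-1}(\sum\lambda_ij_i)\mathbf e_{i_0}$ sends $\mathcal L'$ onto $\mathcal L$ and at most doubles the order. The resulting generators have order at most $4\Delta+2\le12b/v$. ∎

**Lemma 2.** *A nonzero spherical harmonic of degree $t\ge1$ has more than $\sqrt t/2$ nonzero azimuthal components about every axis, with at most one exception.*

*Proof.* Identify complex harmonics of degree $t$ with binary forms of degree $2t$, equivariantly for $SU(2)$. The azimuthal basis for an axis is $\xi_1^a\xi_2^{2t-a}$, for two linear forms $\xi_1,\xi_2$. Two different axes give four pairwise nonproportional linear forms. Choose an affine coordinate in which their four roots are finite.

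Equate the two expansions of the harmonic, and take a minimal linearly dependent set $g_0,\dots,g_m$ among the monomials that occur. This set meets both bases. Any $m$ of its members have the same nonzero Wronskian up to a scalar, and this Wronskian has degree at most $2tm$.

At each of the four roots, some $g_i$ does not vanish. Omitting that $g_i$ shows that the Wronskian vanishes there to order at least $\sum_i\operatorname{ord}g_i-\binom m2$. Summing over the four roots gives

$$2t(m+1)-2m(m-1)\le2tm.$$

Hence $m>\sqrt t$, and the two expansions together have more than $\sqrt t$ terms. ∎

### Sorting atoms with one harmonic

Fix noncongruent $X$ and $Y$ with at most $n$ atoms. If $X$ has no atom away from the origin, degree two suffices, so assume that it has one.

Let $k$ be the least degree of a nonzero homogeneous polynomial $F$ vanishing on $X$. Forms of degree $k$ have dimension $\binom{k+2}2$, so $k\le\sqrt{2n}$.

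The form $y\mapsto\sum_{x\in X}\omega(x)(x\cdot y)^{2k}$ is not rotation invariant. If it were, $\sum\omega(x)F(x)^2$ would equal its rotational average, which is positive. The form therefore has a nonzero harmonic component $f_X$ of some even degree $t$ with $2\le t\le2k$.

For any LAE $Z$, define $f_Z$ using the same $k$ and $t$. Its coefficients are linear in the moments of degree $2k$.

**Lemma 3.** *Let $u\ne0$ be an atom of $Z_0\in\{X,Y\}$, with $f_{Z_0}\ne0$. There is a marked invariant $\chi_u$ of degree $O(n^{7/4})$ with the following values on atoms $u'$ of $Z\in\{X,Y\}$. It equals 1 if $(f_Z,u')$ is $O(3)$-equivalent to $(f_{Z_0},u)$, and it equals 0 otherwise.*

*Proof.* The invariant $|u'|^2$ distinguishes atoms of other lengths, so assume $|u'|=|u|$. Rotate the marked vectors to the positive third axis. The two pairs are equivalent exactly when the rotated harmonics are $O(2)$-equivalent.

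An $O(2)$-invariant polynomial of degree $\ell$ in the rotated harmonic has angular momentum at most $\ell t$ as a function of the direction of $u'$. On the sphere $|u'|=|u|$, it is therefore given by a marked invariant of degree at most $2k\ell+t\ell\le4k\ell$.

Two $O(2)$-orbits comprise at most four $SO(2)$-orbits. If they are distinct, we distinguish them by adding a selector with at most three factors to its reflection. Lemma 1 then allows $\ell=O(t/v)$, where $v$ is the number of positive frequencies of $f_{Z_0}$ about $u$. If $v=0$, then $\ell\le2$ suffices.

Unless $u$ lies on the exceptional axis of Lemma 2, this gives $\ell=O(\sqrt t)$. If $u$ does lie on that axis, squared moduli of the components distinguish it from every $u'$ that is not on an exceptional axis of its own harmonic. At most four marked positions remain, and $\ell=O(t)$ suffices for each.

There are at most $2n$ marked atoms. The selector against all inequivalent ones has degree $O(nk^{3/2}+k^2)=O(n^{7/4})$. ∎

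Sum the $\chi_u$ over the atoms of each species. Either this gives $D(X,Y)=O(n^{7/4})$, or we may rotate $Y$ so that both of the following hold.

- The harmonics agree: $f_Y=f_X=f$. Let $\Gamma\subset O(3)$ be the stabilizer of $f$.
- $X$ and $Y$ have equally many atoms in each *class*, meaning each species on each $\Gamma$-orbit other than the origin.

We assume both from now on. Since $t$ is even, $-I\in\Gamma$. The classification of closed subgroups of $SO(3)$ leaves three possibilities:

- $|\Gamma|\le120$.
- $\Gamma$ is larger but finite, and preserves an axis. Then $|\Gamma|\le4t$, because invariance under a rotation of order above $t$ would make $f$ axially symmetric.
- $f$ is axially symmetric, and $\Gamma$ is the full stabilizer of its axis.

### Environments with a small class

**Lemma 4.** *If $\Gamma$ is finite, or $X$ lies on a line through the origin, then $D(X,Y)=O(n^{7/4})$. If $\Gamma$ is infinite and some off-axis class has $m\ge1$ atoms, then $D(X,Y)=O(n^{7/4}+nm)$.*

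*Proof.* Choose an atom $u_1\ne0$ of $X$. Take it from the given class in the last case, and off the axis if $120<|\Gamma|<\infty$. In each LAE its class occupies at most $m$ positions, where $m=2$ in the collinear case and $m=O(\sqrt n)$ in the finite case.

Extend $u_1$ to a basis $u_1,\dots,u_r$ of the span of $X$, consisting of atoms. We select among tuples $(u_1',\dots,u_r')$ of atoms of $Z\in\{X,Y\}$ in which $u_1'$ has the species of $u_1$. Tuples are counted by position.

Lemma 3 imposes $u_i'\in\Gamma u_i$. Each product $u_1'\cdot u_i'$ then takes at most $2mn$ values, so a selector of degree $O(mn)$ imposes $u_1'\cdot u_i'=u_1\cdot u_i$.

For fixed $u_1'$, this leaves $O(1)$ positions for each $u_i'$ with $i>1$. That is clear if $|\Gamma|\le120$. Otherwise $\Gamma u_i$ lies on two circles about the axis, possibly reduced to points. Since $u_1'$ is off the axis, the prescribed inner product allows at most two points on each circle. Thus $O(m)$ tuples remain.

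Now consider the Gram entries $u_i'\cdot u_j'$ together with the marked invariants

$$\sum_{x\in Z_s}\omega(x)\,P(x\cdot u_1',\dots,x\cdot u_r',|x|^2),\qquad \deg P\le2n .$$

Suppose that all of them agree with their values at $(X;u_1,\dots,u_r)$. Some $g\in O(3)$ then sends each $u_i'$ to $u_i$. By interpolation on at most $2n$ points, the atoms of $gZ$ can be matched with those of $X$ in species, length and projection onto the span of $X$. An atom of $X$ equals its own projection, so the matched atoms coincide and $gZ=X$.

Every remaining tuple from $Y$ is therefore distinguished from the base tuple at degree $O(n)$. Take the selector against all remaining tuples, from either LAE, that these invariants distinguish from the base tuple. Its degree is $O(mn)$.

The product of all the selectors takes only the values 0 and 1. It equals 1 at the base tuple and 0 at every tuple from $Y$. Its weighted sum distinguishes $X$ from $Y$. ∎

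If $\Gamma$ is infinite and there are $\mu\ge1$ occupied off-axis classes, the smallest has at most $n/\mu$ atoms. Hence

$$D(X,Y)=O(n^{7/4}+n^2/\mu).$$

Each class lies on at most two circles, so Theorem 2(a) follows.

For large $n$, this bound is below $n^2/3$ once $\mu$ exceeds an absolute constant. We may therefore assume that $\Gamma$ is infinite and that $1\le\mu=O(1)$.

### Ring coordinates

Each circle lies on a quadratic cone, and the axis lies in a plane. Thus $k\le2\mu+1=O(1)$.

Let the axis be spanned by $e=(0,0,1)$. Let $\kappa$ and $\tau$ reverse the second and third coordinates, respectively, and put $H=\{1,\kappa,\tau,\kappa\tau\}$. The set $\mathcal Z=\Gamma X\cup\Gamma Y$ consists of at most eight $SO(2)$-orbits.

There are $O(1)$ rings $c$, with heights $h_c$ and radii $\rho_c>0$. The *occupation numbers* of $Z\in\mathcal Z$ are the numbers $n_c$ of atoms on the rings and the multiplicities of each species at points of the axis.

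Let $\zeta_{c,j}$ and $P_{c,j}$ be the $j$th elementary symmetric function and the $j$th power sum of the azimuths $e^{i\theta}$ on ring $c$. The occupation numbers and the $\zeta_{c,j}$ with $1\le j\le n$ determine $Z$. Give $\zeta_{c,j}$ and its conjugate size $j$, and let sizes add under multiplication.

**Lemma 5.** *Suppose that $\zeta_{c,j}=0$ on $\mathcal Z$ for $1\le j<a$. Let $Q$ be an $SO(2)$-invariant polynomial of size at most $W$ in the $\zeta_{c,j}$ and their conjugates, with degree at most seven in the occupation numbers. If $\sum_{\gamma\in H}Q(\gamma X)\ne\sum_{\gamma\in H}Q(\gamma Y)$, then*

$$D(X,Y)\le W+O(W/a+n).$$

*Proof.* We may take $Q$ real. Apply Newton's identities and discard the $P_{c,j}$ with $1\le j<a$, which vanish. Then $Q(Z)+Q(\kappa Z)$ is a linear combination of terms, each a product of occupation numbers with

$$\operatorname{Re}\prod_lP_{c_l,j_l},\qquad \sum_l j_l=0,\quad |j_l|\ge a,\quad \sum_l|j_l|\le W,$$

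where $P_{c,-j}=\bar P_{c,j}$. This expression is the sum of $\cos(\sum_l j_l\theta_l)$ over tuples of at most $W/a$ atoms $x_l$, with $x_l$ on ring $c_l$.

Up to constant powers of the radii, the cosine is an $O(2)$-invariant polynomial of degree at most $W$ in the planar projections of the $x_l$. By the first fundamental theorem for $O(2)$, it is a polynomial of degree at most $W/2$ in the planar inner products $x_l\cdot x_{l'}-h_{c_l}h_{c_{l'}}$. The heights here are constants.

Membership of $x_l$ in its circle is imposed by a polynomial of degree $O(1)$ in $e\cdot x_l$ and $|x_l|^2$, normalized to equal $1/\omega$ there. A factor $|x_l|^2-(e\cdot x_l)^2$ removes the whole axis. Each occupation number is similarly a weighted sum over atoms of an interpolation polynomial of degree $O(n)$ in these two variables.

Consequently $Q(Z)+Q(\kappa Z)=\Phi(Z;e)$ on $\mathcal Z$, for a marked invariant $\Phi$. Its degree is $W+O(W/a+n)$ in the moments and $O(W/a+n)$ in $e$. The sum of $Q$ over $H$ equals $\Phi(Z;e)+\Phi(Z;-e)$, which is a polynomial in the entries of $ee^T$.

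It remains to eliminate $e$. Let $J_1,J_2,J_3$ be the generators of rotations. Axial symmetry gives

$$\Big(\int_{S^2}J_if\,J_jf\Big)_{i,j}=c\,(I-ee^T),\qquad c>0 .$$

On the $O(3)$-orbits of $X$ and $Y$, the projector onto the axis is thus an equivariant polynomial of degree $4k=O(1)$ in the moments. Substituting it for $ee^T$ proves the lemma. ∎

### Reduction to one phase

Let $\mathcal L$ be the relation lattice of the nonzero coordinates $\zeta_{c,j}(X)$, and let $v$ be the number of their distinct frequencies.

By Lemma 1, the $SO(2)$-orbit of $X$ has a selector in $\mathcal Z$ of size $O(n^2/v)$. Lemma 5, with $a=1$, gives $D(X,Y)=O(n^2/v)$. This is below $n^2/3$ once $v$ exceeds an absolute constant. We may therefore assume that $v=O(1)$.

The lattice $\mathcal L$ now has rank $r=O(1)$. Its covolume is at most the Euclidean length of the frequency vector, which is $O(n)$. By lattice reduction [10], a lattice of bounded rank has a basis whose lengths have product at most a constant times the covolume. Order such a basis $\lambda_1,\dots,\lambda_r$ by length. Then $\lambda_1,\dots,\lambda_{r-1}$ have length $O(\sqrt n)$ and size $O(n^{3/2})$.

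Choose $W_0=O(n^{3/2})$ to be at least $2n$ and at least these sizes. Call two members of $\mathcal Z$ *similar* if they have the same occupation numbers and agree on all $SO(2)$-invariant monomials of size at most $W_0$. The group $H$ preserves similarity.

The members similar to $X$ have a selector $\chi$ of size $O(n^{3/2})$ with at most seven factors. If no $\gamma Y$ with $\gamma\in H$ is similar to $X$, then Lemma 5 with $Q=\chi$ gives $D(X,Y)=O(n^{3/2})$.

Otherwise, replace $Y$ by an image similar to $X$. Necessarily $r\ge1$. Let $H_0$ be the subgroup of those $\gamma\in H$ for which $\gamma X$ is similar to $X$. Then $\gamma Y$ is similar to $X$ exactly when $\gamma\in H_0$.

Let $B$ be the least number such that relations of size at most $B$ span $\mathcal L\otimes\mathbb Q$. One of these relations has a nonzero coefficient on $\lambda_r$. Divide it by that coefficient and round the other coefficients to integers. This gives a relation $\lambda$ of size at most $B+O(n^{3/2})$ that completes $\lambda_1,\dots,\lambda_{r-1}$ to a basis.

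Put $\psi=\zeta^{[\lambda]}$. Among the members similar to $X$, the modulus of $\psi$ is constant, and its value determines the $SO(2)$-orbit. The multisets

$$\{\psi(\gamma X):\gamma\in H_0\}\quad\text{and}\quad\{\psi(\gamma Y):\gamma\in H_0\}$$

are therefore disjoint. There are two cases.

*The mirror case.* Suppose that $H_0$ contains $\tau$ or $\kappa\tau$, and that some occupied ring is not equatorial. Set $\eta=2$. If $|H_0|=2$, the first two power sums determine each multiset. If $|H_0|=4$, each multiset consists of two conjugate pairs of known modulus, and the first two power sums determine their real parts. So one of these two power sums differs.

*The ordinary case.* Otherwise set $\eta=1$. Here $H_0$ acts on $\psi$ either trivially or through conjugation, so the first power sums differ.

Let $a$ be the least frequency present. Pairing it with each other coordinate shows that $B\le2an$. Lemma 5, applied to $Q=\chi\psi^i$ for a suitable $i\le\eta$, now gives

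$$D(X,Y)\le\eta B+O(n^{3/2}).\tag{3}$$

### Bounding the last relation

The azimuths have modulus one. Hence, on each occupied ring,

$$\zeta_{c,n_c}\ne0,\qquad \zeta_{c,n_c-j}=\zeta_{c,n_c}\,\bar\zeta_{c,j}.\tag{4}$$

If $n_c$ is its only frequency, the ring is a regular polygon, and we assign it one *part*, $n_c$. Otherwise let $a_c$ be its least frequency, and assign it the two parts $a_c$ and $n_c-a_c$. By (4), both parts are frequencies of the ring, and all its frequencies other than $n_c$ lie between them.

The parts of all rings sum to at most $n$, and the smallest part is $a$. Let $b$ be the largest part.

The top frequency of a ring with two parts is covered by the relation $n_c=a_c+(n_c-a_c)$, of size at most $2n$. Every other frequency $j$ is at most $b$, and it can be paired with $a$ in a relation of size $2aj$. These relations span, so

$$B\le\max(2ab,2n).\tag{5}$$

A single part would give $r=0$. For large $n$, the remaining possibilities are as follows.

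- **Four or more parts.** Then $3a+b\le n$, so $ab\le n^2/12$ and $\eta B\le n^2/3$.
- **Three parts.** Then $2a+b\le n$, so $B\le n^2/4$. This suffices in the ordinary case. In the mirror case, the nonequatorial rings come in pairs with identical parts, which forces family (C).
- **Two parts on two rings.** This is family (B).
- **Two parts on one ring.** Here $\eta=1$. If $a=b$, then $B\le2n$. If $a<b$ and no frequency lies strictly between them, we have family (A).

It remains to treat one ring with a frequency strictly between $a$ and $b$. Put $d=b-a$. If $d\ge n/20$, then (5) gives

$$B\le\tfrac12\big((a+b)^2-d^2\big)\le\big(\tfrac12-\tfrac1{800}\big)n^2 .$$

Suppose instead that $d<n/20$. Each intermediate frequency $j$ satisfies $dj=(b-j)a+(j-a)b$. This relation has size at most $n^2/10$, and its coefficients sum to zero. Together with the relation for the top frequency, these relations fall one short of spanning.

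Fix one intermediate $j$, and let $g=\gcd(j-a,d)\le d/2$. Choose integers $0\le x<d$ and $y$ with $x(j-a)+yd=ga$. Then $-d<y\le a/2$, and

$$xj+yb=(x+y+g)a .$$

This relation does not involve the top frequency, and its coefficients sum to $-g\ne0$. It is therefore independent of the others. Its size is at most

$$2b(x+|y|)\le ab+4bd\le0.45\,n^2.$$

By (3), every case outside families (A), (B) and (C) satisfies $D(X,Y)\le0.499\,n^2$ for large $n$. This proves Theorem 2(b).

### The three extremal families

Since $2\Lambda(n)\ge n^2/2-8$, it remains to prove $D(X,Y)\le2\Lambda(n)$ in these families. Recall that $Y$ is similar to $X$, so the two have the same occupation numbers and the same $|\zeta_{c,j}|$.

We use the descriptor

$$T_N(Z)=\sum_{x,y\in Z}\omega(x)\omega(y)(x\cdot y)^N,$$

which has degree $2N$. The terms involving an axis atom agree for $X$ and $Y$. Expanding $(h_ch_{c'}+\rho_c\rho_{c'}\cos\vartheta)^N$ in cosines shows that the other terms sum to

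$$\sum_{c,c'}\sum_{j=0}^N\beta_{cc'j}\operatorname{Re}\big(P_{c,j}\bar P_{c',j}\big),\qquad\beta_{cc'N}>0 .\tag{6}$$

*Family (A).* The nonzero coordinates are $\zeta_p$, $\zeta_q$ and $\zeta_{p+q}$, with $p<q$. By (4), $\zeta_{p+q}=\zeta_p\zeta_q/|\zeta_p|^2$. Treat the common value of $|\zeta_p|$ as a constant. Each $P_j$ is then a fixed combination of the monomials $\zeta_p^x\zeta_q^y$ with $xp+yq=j$.

Let $N=\operatorname{lcm}(p,q)$. For $j<N$ there is at most one such monomial, so $|P_j|$ agrees for $X$ and $Y$. For $j=N$, Newton's identities give

$$P_N=\pm p\,\zeta_p^{N/p}\pm q\,\zeta_q^{N/q}.$$

By (6), $T_N$ determines $\operatorname{Re}(\zeta_p^{N/p}\bar\zeta_q^{N/q})$. This determines $(\zeta_p,\zeta_q)$ up to rotation and conjugation, so $T_N$ distinguishes $X$ from $Y$.

*Family (B).* Let the polygons have $p$ and $q$ vertices and azimuths $\alpha$ and $\beta$. Let $N=\operatorname{lcm}(p,q)$. The only variable term in (6) is a nonzero multiple of $\cos N(\alpha-\beta)$. This cosine determines the LAE up to $O(2)$, so $T_N$ distinguishes $X$ from $Y$.

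*Family (C).* We are in the mirror case, so the axis atoms are symmetric under $\tau$. Rotate each LAE so that its $p$-gon has azimuth zero, and write the azimuths of its $q$-gons as $\varphi\pm\delta$. Let $\zeta_0,\zeta_+,\zeta_-$ be the three nonzero coordinates.

Similarity fixes $\upsilon=\zeta_+\bar\zeta_-=e^{2iq\delta}$. We may therefore use the same $\delta$ for $X$ and $Y$, with $\delta=0$ if $\upsilon=1$.

First suppose that $\upsilon\ne-1$, and let $N=\operatorname{lcm}(p,q)$. A rotation shifts $\varphi$ by $2\pi/N$, and $\kappa\tau$ reverses $\varphi$. Hence $\cos N\varphi$ determines the congruence class. Choose real numbers $A,A'$ with $A+A'\upsilon=e^{-iN\delta}$, and put

$$Q=(A+A'\zeta_+\bar\zeta_-)\,\zeta_+^{N/q}\,\bar\zeta_0^{\,N/p}.$$

Up to a fixed sign, $Q$ equals $e^{iN\varphi}$ on both $Z$ and $\tau Z$, for $Z\in\{X,Y\}$. Its sum over $H$ is therefore $\pm4\cos N\varphi$. Its size is at most $2pq+2q$, and $p+2q\le n$. Lemma 5, with $a=\min(p,q)$, gives $D(X,Y)\le n^2/4+O(n)$.

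Now suppose that $\upsilon=-1$. The two $q$-gons form an antiprism whose projection is a regular $2q$-gon. Put $N=\operatorname{lcm}(p,2q)\le\Lambda(n)$ and $\alpha=\varphi+\delta$. Inner products within the antiprism are fixed, and those with the equatorial polygon depend only on the projection. As in family (B), $T_N$ therefore determines $\cos N\alpha$.

The changes $\alpha\mapsto\alpha+2\pi/p$, $\alpha\mapsto\alpha+\pi/q$ and $\alpha\mapsto-\alpha$ are realized by a rotation, by $\tau$ and by $\kappa$, respectively. So $\cos N\alpha$ determines the congruence class, and $T_N$ distinguishes $X$ from $Y$.

This proves that $D_n=2\Lambda(n)$ for large $n$.

### Proper rotations

The lower bound used only rotations about the axis, so it also holds for $SO(3)$. For the upper bound, the only new pairs are a chiral $X$ and $Y=-X$. Here $X$ spans $\mathbb R^3$ and $f_Y=f_X$.

In Lemma 4, each finally selected tuple is carried to the base tuple by an orthogonal map that sends its LAE to $X$. This map is proper for tuples from $X$ and improper for tuples from $Y$. Multiplying the selector by $\det(u_1',u_2',u_3')$ gives nonzero sums of opposite signs, at a cost of three degrees.

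In the ring case, replace $H$ by $\{1,\kappa\tau\}$. In Lemma 5, sines now occur as well as cosines. They are polynomials in the planar inner products and are linear in the determinants $\det(e,x_l,x_{l'})$. Thus $Q=\Phi(Z;e)$ for an $SO(3)$-invariant $\Phi$ with the same degree bounds. The rotation $\kappa\tau$ reverses $e$, so the sum over $H$ is again even in $e$. Lemma 5 and the derivation of (3) therefore apply.

Finally, (5) gives $\eta B\le n^2/2$ in families (A) and (C), and in the ordinary case of (B). In the mirror case of (B) we have $p=q$, so $B\le n$. All other cases were bounded above. Equation (3) gives $n^2/2+O(n^{3/2})$, which completes the proof of Theorem 1. ∎
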